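\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand\noi{\noindent}
\newcommand\bA{\mathbb A} \newcommand\bF{\mathbb F} \newcommand\bP{\mathbb P}
\newcommand\bK{\mathbb K} \newcommand\Fq{{\mathbb F}_q}
\newcommand\mP{\mathcal P} \newcommand\mS{\mathcal S}
\newcommand\glv{G_{\ell}(V)} \newcommand\wlv{\wedge^{\ell}V}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\MAut}{MAut} \DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk} \DeclareMathOperator{\supp}{supp}
\newcommand\gL{\Gamma{\rm L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Automorphism groups of Schubert codes]{Automorphism groups of Schubert codes\\ and of matroid sections of Grassmannians}
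\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Chow's theorem on line-preserving bijections, over an arbitrary field, to the section of a Grassmannian by the coordinate subspace of any connected matroid. We use this to determine the automorphism group of every Schubert code, and of the code of every matroid section, and to decide when two such codes are equivalent. Further, we classify these sections, among them all positroid varieties, as algebraic varieties. This proves a conjecture of \c{T}arigradschi and Xu on Richardson varieties. Finally, we treat the codes of Schubert cells, apart from an explicit list of binary exceptions, and we answer a question of Beelen, Ghorpade and H{\o}holdt on affine Grassmann codes of arbitrary level.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subseteq\Fq^n$ be a linear code. Its symmetry is measured by three groups. The coordinate permutations preserving $C$ form $\PAut(C)$, and the monomial matrices preserving $C$ form $\MAut(C)$. Allowing automorphisms of $\Fq$ as well gives $\Aut(C)$. When the columns of a generator matrix are the rational points of a subvariety of a Grassmannian, each symmetry of the Grassmannian that preserves the subvariety gives an automorphism of the code. The difficulty is to show that there are no others.

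Ghorpade and Kaipa \cite{GK} took up this problem for the Grassmannian, its big cell and its Schubert divisor. They started from the theorem of Chow \cite{Chow} that line-preserving bijections of a Grassmannian come from semilinear maps and duality, and they proved that automorphisms of the Schubert divisor extend to the Grassmannian. For an arbitrary Schubert variety, Pi\~nero \cite{Pinero} determined which automorphisms of the Grassmannian preserve it. He did not address whether these are all of its automorphisms, and this is what one needs for the Schubert codes of \cite{GL}. A related line of work concerns isomorphisms of algebraic varieties. \c{T}arigradschi and Xu \cite{TX} classified the Schubert varieties of Grassmannians (see \cite{RTX} for the cominuscule case) and conjectured a classification of the Richardson varieties. Buch \cite{Buch} recently computed the Picard groups of cominuscule Richardson varieties, extended the conjecture to them, and verified it by computer for diagrams with at most $15$ boxes.

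We treat these questions together. Given a matroid $M$ of rank $\ell$ on $\{1,\dots,m\}$, let $X_M$ be the set of $\ell$-dimensional subspaces of $\bK^m$ whose Pl\"ucker coordinates vanish at all non-bases of $M$. We call $X_M$ a \emph{matroid section}. Grassmannians, and their Schubert, Richardson and positroid varieties, are all of this form. The field $\bK$ is arbitrary, and $M$ need not be representable.

Our main result (Theorem~\ref{main}) says that if $M$ and $M'$ are connected and $m\ge3$, then every line-preserving bijection $X_M\to X_{M'}$ is induced by a semilinear isomorphism, unique up to a scalar and possibly composed with duality. Consequently,
\[
\Aut(X_M)=(R_M/\bK^\times)\rtimes\bigl(\Aut(\bK)\times\Sigma_M\bigr),
\]
where $R_M$ is a group of block triangular matrices read off from the cyclic flats of $M$, and $\Sigma_M$ is a finite group of automorphisms and self-dualities of $M$. Disconnected matroids give Segre products and reduce to the connected case. We obtain the automorphism groups and the equivalence classes of the associated codes (Theorem~\ref{codes}), and in particular of all Schubert codes (Theorem~\ref{schubert}). We also classify the $X_M$ as varieties (Theorem~\ref{varieties}), which settles the isomorphism problem for positroid varieties and proves the conjecture of \cite{TX} (Corollary~\ref{richardson}). The other Lie types in Buch's conjecture are not considered here. For Schubert varieties, we determine exactly when preserving lines can be weakened to preserving adjacency (Theorem~\ref{adjacency}).

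Next, we pass from the big cell to an arbitrary Schubert cell. Its automorphisms extend to its closure, except for three families of cells over $\bF_2$, where this fails (Theorem~\ref{cell}). The list includes the big cell of $G_2(\bF_2^4)$, so the description of affine Grassmann codes in \cite{GK} needs a correction in that case. We compute the group of this cell, but not those of the other exceptional cells. The method also gives the permutation automorphism group of affine Grassmann codes of every level, which was left open in \cite{BGH2}.

The proof of the main result uses the fundamental theorem of projective geometry, but not Chow's theorem. Its key step is to show that the coordinate points of $X_M$ are mapped into an apartment. This step is close in spirit to the theorem of Holzmann, Norton and Tobey \cite{HNT} that the basis graph of a connected matroid determines it up to duality, and to Pankov's study \cite{Pankov} of Johnson graphs inside Grassmann graphs. The use of triangles and squares of bases goes back to Maurer \cite{Maurer}.

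\section{Projective Systems, Grassmannians and Matroids}

Let $\mP$ be a set of points spanning $\bP^{k-1}(\Fq)$, where $k\ge2$, and let $C$ be the code whose generator matrix has representatives of these points as its columns. Write $\Aut(\mP)$ for the group of projective semilinear maps preserving $\mP$. We recall from \cite[\S2]{GK} that $\Aut(C)$ is isomorphic to the inverse image of $\Aut(\mP)$ in $\gL(k,\Fq)$. The linear maps in it correspond to $\MAut(C)$, and the linear maps permuting the chosen representatives correspond to $\PAut(C)$. Two such codes are equivalent if and only if a projective semilinear isomorphism carries one set of points onto the other.

Now let $\bK$ be any field. Put $[j]=\{1,\dots,j\}$ and $E=[m]$, and let $V=\bK^m$ have the standard basis $e_1,\dots,e_m$. For $S\subseteq E$, let $V_S$ be the span of the $e_j$ with $j\in S$. We identify permutations of $E$ with their matrices, and we let $\Aut(\bK)$ act on $V$ coordinatewise. The Grassmannian $\glv$ is embedded in $\bP(\wlv)$, with Pl\"ucker coordinates $p_I$ relative to the basis $e_I=\wedge_{i\in I}e_i$. Let $\supp\gamma=\{I:p_I(\gamma)\neq0\}$. Computing the rank of the projection of $\gamma$ to $V/V_S$ gives
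\begin{equation}\label{eq:dim}
\dim(\gamma\cap V_S)=\min\{|I\cap S| : I\in\supp\gamma\}.
\end{equation}
Let $\gamma^\perp$ be the orthogonal complement of $\gamma$ for the standard bilinear form. The map $\perp$ is induced by the linear Hodge star isomorphism, and $p_{E\setminus I}(\gamma^\perp)=\pm p_I(\gamma)$. It commutes with permutations and with $\Aut(\bK)$, and $(g\gamma)^\perp=g^{-t}(\gamma^\perp)$ for $g\in\GL(V)$.

Points $\gamma,\gamma'$ are \emph{adjacent} if $\dim(\gamma\cap\gamma')=\ell-1$. For subspaces $\beta,\delta$ of dimensions $\ell-1,\ell+1$, let $\pi_\beta=\{\gamma:\gamma\supset\beta\}$ and $\pi^\delta=\{\gamma:\gamma\subset\delta\}$. These are linear subspaces of $\bP(\wlv)$. The lines contained in $\glv$ are the sets $\pi_\beta^\delta=\pi_\beta\cap\pi^\delta$ with $\beta\subset\delta$, so two distinct points lie on such a line if and only if they are adjacent. Since $\glv$ is cut out by quadrics, it contains every line that meets it in three points.

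A set is \emph{line-closed} if it contains the line through any two adjacent points of it. A \emph{triangle} consists of three mutually adjacent points not on a line. A \emph{quadrangle} consists of four distinct points in cyclic order, with consecutive points adjacent and opposite points not adjacent.

\begin{lemma}\label{basic}
{\rm(i)} A point adjacent to two points of $\pi_\beta^\delta$ lies in $\pi_\beta\cup\pi^\delta$. Two distinct points of $\pi_\beta\cup\pi^\delta$ off this line are adjacent if and only if both lie in $\pi_\beta$ or both lie in $\pi^\delta$.

{\rm(ii)} The vertices of a quadrangle are of the form $U+\langle u_s,w_t\rangle$, $s,t\in\{0,1\}$, where $\dim U=\ell-2$ and $u_0,u_1,w_0,w_1$ are independent modulo $U$. In particular, any three vertices intersect in $U$.
\end{lemma}

\begin{proof}
(i) If the point does not contain $\beta$, then it meets the two given points in distinct hyperplanes of itself, and so lies in $\delta$. If $x\in\pi_\beta$ and $y\in\pi^\delta$ are off the line, then $x\cap y\subseteq x\cap\delta=\beta$ and $\beta\not\subset y$, so $x$ and $y$ are not adjacent.

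(ii) Let the vertices be $\gamma_1,\dots,\gamma_4$ and let $U=\gamma_1\cap\gamma_3$. The hyperplanes $\gamma_2\cap\gamma_1$ and $\gamma_2\cap\gamma_3$ of $\gamma_2$ are distinct, so they meet in $U$ and span $\gamma_2$. Thus $\gamma_2/U$ is spanned by a vector of $\gamma_1/U$ and a vector of $\gamma_3/U$, and so is $\gamma_4/U$. The four vectors are independent because $\gamma_2$ and $\gamma_4$ are distinct and not adjacent.
\end{proof}

By part (i), a triangle lies either in some $\pi_\beta$ or in some $\pi^\delta$, and not in both. We say that it is of the \emph{first} or the \emph{second kind}, respectively. The map $\perp$ interchanges the two kinds.

Our reference for matroids is \cite{Oxley}. Let $M$ be a matroid on $E$ of rank $\ell$, with rank function $\rk$ and dual $M^*$. We write $I-a+b$ for $(I\setminus\{a\})\cup\{b\}$, and $Ha$, $Hab$ for $H\cup\{a\}$, $H\cup\{a,b\}$. Two bases are adjacent if they differ by one exchange. For a basis $I$, let $\Delta_I$ be the bipartite graph on $E$ in which $a\in I$ is joined to $b\notin I$ when $I-a+b$ is a basis. A flat is \emph{cyclic} if it is a union of circuits. We use the following standard facts.

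\begin{enumerate}
\item[(M1)] Two bases containing a set $S$ are joined by a chain of adjacent bases containing $S$.
\item[(M2)] For any basis $I$, the matroid $M$ is connected if and only if $\Delta_I$ is connected. In that case $M^*$ is connected, and if $m\ge2$, then $M$ has no loops or coloops.
\item[(M3)] Let $|H|=\ell-2$ and let $a,b,i,j\notin H$ be distinct. If one of the pairs $\{Hai,Hbj\}$, $\{Hbi,Haj\}$, $\{Hab,Hij\}$ consists of two bases, then so does another. This is a case of symmetric exchange.
\item[(M4)] An $\ell$-set $I$ is a basis if and only if $|I\cap Z|\le\rk Z$ for all cyclic flats $Z$. The cyclic flats of $M^*$ are the complements of those of $M$.
\end{enumerate}

\section{Codes associated with matroids}

\begin{definition}
{\rm The \emph{matroid section} of $M$ is
\[
X_M=\{\gamma\in\glv : p_I(\gamma)=0\text{ whenever $I$ is not a basis of }M\}.
\]
A bijection $f$ between matroid sections is \emph{line-preserving} if $f$ and $f^{-1}$ take lines to lines. The group of line-preserving bijections of $X_M$ onto itself is $\Aut(X_M)$.}
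\end{definition}

The set $X_M$ is line-closed, and $\perp$ maps it onto $X_{M^*}$. Its \emph{coordinate points} are the $V_I$ with $I$ a basis. They span a projective space $\bP_M$, and $X_M=\glv\cap\bP_M$. A \emph{coordinate line} joins two adjacent coordinate points, and a \emph{coordinate triangle} has coordinate points as its vertices. Throughout, $M'$ is a second matroid, of rank $\ell'$ on $[m']$, and $V'=\bK^{m'}$. The field is arbitrary until Section~\ref{sec:codes}.

\subsection{Line-preserving bijections of matroid sections}

For Grassmannians, the first part of the next lemma is known; see \cite{BB,CS}.

\begin{lemma}\label{generate}
{\rm(i)} The only line-closed subset of $X_M$ containing all coordinate points is $X_M$.

{\rm(ii)} If $f\in\Aut(X_M)$ fixes every point of every coordinate line, then $f$ is the identity.
\end{lemma}

\begin{proof}
Let $\gamma\in X_M$ have support $\mS$ with $|\mS|\ge2$, and let $j$ belong to some but not all members of $\mS$. Choose a basis $e_j+v,v_2,\dots,v_\ell$ of $\gamma$ with $v,v_2,\dots,v_\ell\in V_{E\setminus\{j\}}$, and put $\eta=v_2\wedge\dots\wedge v_\ell$. Then $e_j\wedge\eta$ and $v\wedge\eta$ represent adjacent points of $X_M$. Their supports are the two parts into which $j$ divides $\mS$. The line $L_j$ joining them contains $\gamma$, and all its points other than these two have support $\mS$. Induction on $|\mS|$ now proves (i).

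For (ii), we use the same induction. If $|\mS|=2$, then $L_j$ is a coordinate line. If $|\mS|\ge3$, there are $j,k$ that divide $\mS$ nontrivially and in different ways, so that $L_j\neq L_k$. By induction $f$ fixes two points of each of these lines. Hence it preserves both lines and fixes their common point $\gamma$.
\end{proof}

\begin{lemma}\label{link}
Let $M$ be connected and $m\ge3$. Every coordinate line is a side of a coordinate triangle. Any two coordinate lines are joined by a chain of coordinate lines in which consecutive members are sides of a common coordinate triangle.
\end{lemma}

\begin{proof}
The coordinate lines through $V_I$ correspond to the edges of $\Delta_I$, and two edges with a common vertex give two sides of a triangle. The graph $\Delta_I$ is connected and has at least two edges. This proves both assertions for lines through $V_I$, and (M1) gives the general case.
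\end{proof}

\begin{proposition}\label{apartment}
Let $M,M'$ be connected with $m\ge3$, and let $f:X_M\to X_{M'}$ be a line-preserving bijection. After replacing $(M',f)$ by $(M'^*,{\perp}\circ f)$ if necessary, there is a basis $v_1,\dots,v_m$ of $V'$ such that $f(V_I)=\langle v_i:i\in I\rangle$ for every basis $I$ of $M$.
\end{proposition}

\begin{proof}
The map $f$ takes triangles to triangles and quadrangles to quadrangles. In particular $m'\ge3$. Write $\gamma_I=f(V_I)$.

By Lemma~\ref{basic}(i), two distinct coordinate triangles with a common side are of the same kind if and only if their third vertices are adjacent. The same holds for their images. So, by Lemma~\ref{link}, $f$ either preserves the kind of every coordinate triangle or changes the kind of every one. After the permitted replacement, we may assume the former.

Let $K$ be an independent set of size $\ell-1$. It lies in at least two bases by (M2), and any three bases containing it give a triangle of the first kind. Hence all $\gamma_I$ with $I\supset K$ have a common hyperplane $\beta_K$, which is the intersection of any two of them. We claim that if $I=Hai$ and $J=Hbi$ are adjacent bases, then
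\begin{equation}\label{eq:key}
\beta_{Hi}\cap\beta_{Ha}=\beta_{Hi}\cap\beta_{Hb}.
\end{equation}
If $Hab$ is a basis, both sides equal $\gamma_I\cap\gamma_J\cap\gamma_{Hab}$. Otherwise, choose $j\ne i$ such that $Haj$ is a basis. Then $j\ne b$, and $Hbj$ is a basis by (M3). The points $\gamma_I,\gamma_J,\gamma_{Hbj},\gamma_{Haj}$ form a quadrangle. The two sides of \eqref{eq:key} are $\gamma_I\cap\gamma_J\cap\gamma_{Haj}$ and $\gamma_I\cap\gamma_J\cap\gamma_{Hbj}$, and these agree by Lemma~\ref{basic}(ii).

For a subset $S$ of a basis $I$, put
\[
U(S)=\gamma_I\cap\bigcap_{i\in I\setminus S}\beta_{I-i}.
\]
This does not depend on $I$. Indeed, by (M1) it suffices to compare $I$ with a basis $J=I-a+b$ containing $S$. Both intersections involve the term $\beta_{I-a}=\beta_{J-b}=\gamma_I\cap\gamma_J$, and by \eqref{eq:key} the remaining terms have the same intersections with it.

In particular, $U(\varnothing)$ lies in every $\gamma_I$, with codimension at most $\ell$. The set of $x\in X_M$ with $U(\varnothing)\subseteq f(x)$ is line-closed, so it is all of $X_M$ by Lemma~\ref{generate}. Thus $U(\varnothing)$ lies in every point of $X_{M'}$. Since $M'$ has no coloops, $U(\varnothing)=0$, and therefore $\ell'\le\ell$. The map ${\perp}\circ f\circ{\perp}:X_{M^*}\to X_{M'^*}$ also preserves the kinds of coordinate triangles, so $m'-\ell'\le m-\ell$. Adding gives $m'\le m$. This last inequality is unaffected by the replacement made above, so we may apply it to $f^{-1}$ as well. Hence $m'=m$ and $\ell'=\ell$.

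Now the $\ell$ hyperplanes $\beta_{I-i}$ of the $\ell$-dimensional space $\gamma_I$ have zero intersection. So the spaces $U(\{i\})$, $i\in I$, are one-dimensional, and $\gamma_I$ is their direct sum. As $M$ has no loops, we may choose a generator $v_j$ of $U(\{j\})$ for every $j\in E$. The span of the $v_j$ contains every $\gamma_I$, hence every point of $X_{M'}$ by Lemma~\ref{generate}. Since $M'$ has no loops, this span is $V'$. As $m'=m$, the $v_j$ form a basis.
\end{proof}

\begin{proposition}\label{diagonal}
Let $M$ be connected with $m\ge3$. If $f\in\Aut(X_M)$ fixes all coordinate points, then $f$ is induced by a map $x\mapsto D\mu(x)$, where $D$ is diagonal and $\mu\in\Aut(\bK)$.
\end{proposition}

\begin{proof}
The plane spanned by a coordinate triangle is the smallest line-closed set containing its vertices, so $f$ preserves it. By the fundamental theorem of projective geometry, $f$ acts on this plane by a diagonal semilinear map. Hence, for adjacent bases $I,J$,
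\[
f[e_I+te_J]=[e_I+c(I,J)\mu(t)e_J]\qquad(t\in\bK),
\]
with uniquely determined $c(I,J)\in\bK^\times$ and $\mu\in\Aut(\bK)$. The automorphism $\mu$ is the same for the three sides of a triangle, so it is the same for all coordinate lines by Lemma~\ref{link}. Composing with $\mu^{-1}$, we may assume that $\mu$ is the identity. Then $c(J,I)=c(I,J)^{-1}$, and
\begin{align}
c(I,J)\,c(J,N)&=c(I,N) &&\text{for mutually adjacent bases }I,J,N,\label{eq:T}\\
c(Hai,Hbi)&=c(Haj,Hbj) &&\text{whenever these are four distinct bases.}\label{eq:S}
\end{align}
Here \eqref{eq:T} is read off from the action on a plane. For \eqref{eq:S}, note that the points $V_H+\langle e_a+se_b,e_i\rangle$ and $V_H+\langle e_a+te_b,e_j\rangle$ are adjacent if and only if $s=t$, and apply $f$ to the pair with $s=t=1$.

Label the oriented edges of $\Delta_I$ by $c_I(a,b)=c(I,I-a+b)$ and $c_I(b,a)=c_I(a,b)^{-1}$, where $a\in I$. Suppose that $I=Hai$, $J=Hbi$ and $N=Hbj$ are bases, with $a,b,i,j$ distinct. Then
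\begin{align}
c_J(i,j)&=c_I(i,j) &&\text{if $ij$ is an edge of }\Delta_I,\label{eq:A}\\
c_J(i,j)&=c_I(i,b)\,c_I(b,a)\,c_I(a,j) &&\text{if $ib$ and $aj$ are edges of }\Delta_I.\label{eq:B}
\end{align}
The first formula is an instance of \eqref{eq:S}. For the second, \eqref{eq:T} gives $c(J,N)=c(J,I)\,c(I,Hij)\,c(Hij,N)$, and the last factor is $c(I,Hab)$ by \eqref{eq:S}.

We claim that the product of the labels along any cycle of any $\Delta_I$ is $1$. Take a counterexample of least length among all bases $I$. It has no chord. Let $i,b,a,j$ be consecutive vertices on it with $i,a\in I$, and put $H=I\setminus\{a,i\}$ and $J=Hbi$. If the length is $4$, then \eqref{eq:S} gives $c(Hbi,Hij)=c(Hab,Haj)$. By \eqref{eq:T}, this reads $c_I(b,a)c_I(a,j)=c_I(b,i)c_I(i,j)$, a contradiction.

So the length is at least $6$, and $ij$ is not an edge of $\Delta_I$. By (M3), $ij$ is an edge of $\Delta_J$, and its label is given by \eqref{eq:B}. Let $i'j'$, with $i'\in I$, be an edge of the cycle outside the path $i,b,a,j$. As there is no chord, $i'b$ and $aj'$ are not both edges of $\Delta_I$. By (M3) and \eqref{eq:A}, $i'j'$ is an edge of $\Delta_J$ with the same label. Omitting $b$ and $a$ therefore gives a shorter cycle in $\Delta_J$ with the same product. This proves the claim.

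Fix a basis $I_0$. By the claim, there are $t_1,\dots,t_m\in\bK^\times$ with $c_{I_0}(a,b)=t_b/t_a$ on all edges. After composing $f$ with a diagonal matrix, all labels of $\Delta_{I_0}$ are $1$. This property passes from a basis $I$ to an adjacent basis $J$. Indeed, let $N\ne I$ be adjacent to $J$. If $N$ is adjacent to $I$, then $c(J,N)=1$ by \eqref{eq:T}. Otherwise (M3) shows that \eqref{eq:A} or \eqref{eq:B} applies, and again $c(J,N)=1$. By (M1), $f$ fixes all coordinate lines pointwise, and Lemma~\ref{generate}(ii) finishes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $M,M'$ be connected matroids with $m\ge3$, and let $\bK$ be any field. Every line-preserving bijection $f:X_M\to X_{M'}$ has exactly one of the forms
\[
\gamma\mapsto g(\gamma)\qquad\text{or}\qquad\gamma\mapsto g(\gamma^\perp),
\]
where $g:V\to V'$ is a semilinear isomorphism. The map $g$ is unique up to a scalar.
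\end{theorem}

\begin{proof}
By Proposition~\ref{apartment}, there is a map $h:\glv\to G_{\ell'}(V')$ of one of these forms that agrees with $f$ on the coordinate points. Apply Lemma~\ref{generate}(i) to the sets $\{x\in X_M:h(x)\in X_{M'}\}$ and $\{x\in X_M:f(x)\in h(X_M)\}$. It gives $h(X_M)=X_{M'}$. Proposition~\ref{diagonal}, applied to $h^{-1}\circ f$, now shows that $f$ has one of the stated forms.

The two forms are distinguished by their effect on the kind of a triangle. For uniqueness, suppose $g\in\gL(V)$ fixes $X_M$ pointwise. By (M2), the $V_I$ with $I$ a basis containing $j$ intersect in $\bK e_j$, so $g$ is diagonal. Since $g$ fixes the coordinate lines pointwise, it is linear, and its entries agree at the two ends of each edge of $\Delta_I$. Thus $g$ is a scalar. The same holds for $X_{M^*}$.
\end{proof}

The condition $m\ge3$ excludes only a point and a single line. Now let $M$ be arbitrary, and let $M_1,\dots,M_s$ be its connected components with at least two elements. By \eqref{eq:dim}, each $\gamma\in X_M$ is the direct sum of its intersections with the coordinate subspaces of the components. Hence $X_M$ is the Segre product $X_{M_1}\times\dots\times X_{M_s}$. Two points are adjacent if and only if they differ in just one factor and are adjacent there. The following is a version of the usual factorization argument for Cartesian products of graphs.

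\begin{proposition}\label{product}
Let $f:X_M\to X_{M'}$ be a line-preserving bijection. There are a bijection $\tau$ between the factors and line-preserving bijections $f_k:X_{M_k}\to X_{M'_{\tau(k)}}$ such that $f(x)_{\tau(k)}=f_k(x_k)$ for all $x$ and $k$.
\end{proposition}

\begin{proof}
A \emph{fibre} of direction $k$ is obtained by fixing all factors except the $k$th. Fibres are line-closed, and each line lies in a unique fibre, whose direction we assign to the line. The sides of a triangle have the same direction, and so do opposite sides of a quadrangle.

Let $\Phi\simeq X_{M_k}$ be a fibre. If it is not a single line, Lemma~\ref{link} shows that the images of its coordinate lines have the same direction, and by (M1) they lie in one fibre $\Phi'$. In either case, Lemma~\ref{generate} gives $f(\Phi)\subseteq\Phi'$ for some fibre $\Phi'$. The same argument for $f^{-1}$ gives equality.

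Two fibres of direction $k$ whose fixed coordinates are adjacent contain opposite sides of a quadrangle, so their images have the same direction. Each factor is connected under adjacency, by (M1) and Lemma~\ref{generate}. Hence the direction $\tau(k)$ of the image depends only on $k$. As each point lies in exactly one fibre of each direction, $\tau$ is bijective. Changing $x_k$ alone changes only $f(x)_{\tau(k)}$, and the result follows.
\end{proof}

\subsection{The stabilizer of a matroid section}

Put $U_S=V_{E\setminus S}$. By \eqref{eq:dim} and (M4),
\begin{equation}\label{eq:cyclic}
X_M=\{\gamma:\dim(\gamma\cap U_Z)\ge\ell-\rk Z\text{ for every cyclic flat }Z\}.
\end{equation}
We show that $X_M$ determines the subspaces $U_Z$. For a subspace $W$ of $V$, define
\[
\rho(W)=\min_{\gamma\in X_M}\dim(\gamma\cap W).
\]
Then $\rho(U_S)=\ell-\rk S$ by \eqref{eq:dim}, and $\rho(W_1)\le\rho(W_2)\le\rho(W_1)+\dim(W_2/W_1)$ for $W_1\subseteq W_2$. Call $W$ \emph{essential} if $\rho(W_1)<\rho(W)$ for all $W_1\subsetneq W$, and $\rho(W_2)<\rho(W)+\dim(W_2/W)$ for all $W_2\supsetneq W$.

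\begin{lemma}\label{essential}
The essential subspaces are precisely the $U_Z$ with $Z$ a cyclic flat.
\end{lemma}

\begin{proof}
By the matroid intersection theorem \cite[Ch.~11]{Oxley}, the largest size of a common independent set of two matroids on $E$ is $\min_S(\rk S+\rk'(E\setminus S))$. Apply this to $M$ and to the matroid of the images of the $e_j$ in $V/W$. We obtain a basis $I$ and a set $S$ with $\dim((V_I+W)/W)=\rk S+\dim((U_S+W)/W)$. Hence
\[
\rho(W)\le\dim(V_I\cap W)=\rho(U_S)-\dim\bigl(U_S/(U_S\cap W)\bigr)\le\rho(U_S\cap W).
\]
If $W$ is essential, the first condition forces $W\subseteq U_S$, and the second then forces $W=U_S$. Applied to $U_{S+j}$ and $U_{S-j}$, the two conditions say that $S$ is a cyclic flat.

Conversely, let $Z$ be a cyclic flat. Given $W_1\subsetneq U_Z$, choose $j\notin Z$ with $e_j\notin W_1$. Since $Z$ is a flat, some basis $I$ with $|I\cap Z|=\rk Z$ contains $j$. Then $\dim(V_I\cap W_1)<\dim(V_I\cap U_Z)=\rho(U_Z)$. Given $W_2\supsetneq U_Z$, choose $v\in W_2$ with a nonzero coordinate $j\in Z$. Since $Z$ is cyclic, some basis $I$ with $|I\cap Z|=\rk Z$ avoids $j$. Then $V_I\cap(U_Z+\bK v)=V_I\cap U_Z$, so $\rho(W_2)<\rho(U_Z)+\dim(W_2/U_Z)$.
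\end{proof}

Let $R_M$ be the subgroup of $\GL(V)$ preserving $U_Z$ for every cyclic flat $Z$. It consists of the invertible matrices with $g_{ij}=0$ whenever some cyclic flat contains $i$ but not $j$. Elements of $E$ lying in the same cyclic flats are called \emph{clones}. Thus $R_M$ is block triangular, with the clone classes as its blocks.

\begin{proposition}\label{stabilizer}
Let $M,M'$ be matroids on $E$. A map $g\in\gL(V)$ carries $X_M$ onto $X_{M'}$ if and only if $g=h\mu\sigma$, where $h\in R_{M'}$, $\mu\in\Aut(\bK)$, and $\sigma$ is an isomorphism from $M$ to $M'$.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{eq:cyclic}. Conversely, Lemma~\ref{essential} gives a rank-preserving bijection $Z\mapsto Z'$ between the cyclic flats such that $g(U_Z)=U_{Z'}$. Taking dimensions of intersections, we see that it preserves the size of every union of cyclic flats. By inclusion and exclusion, the number of elements lying in exactly a prescribed collection of cyclic flats is preserved too. So there is a permutation $\sigma$ with $\sigma(Z)=Z'$ for all $Z$, and it is an isomorphism by (M4). The map $g\sigma^{-1}$ preserves each $U_{Z'}$, so its linear part is in $R_{M'}$.
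\end{proof}

Call $M$ and $M'$ \emph{similar} if their components with at least two elements can be matched so that each component is isomorphic to its partner or to the dual of its partner.

\begin{corollary}\label{classify}
For arbitrary matroids $M,M'$, the following are equivalent:
{\rm(a)} $M$ and $M'$ are similar;
{\rm(b)} a projective linear isomorphism $\bP_M\to\bP_{M'}$ carries $X_M$ onto $X_{M'}$;
{\rm(c)} there is a line-preserving bijection $X_M\to X_{M'}$.
\end{corollary}

\begin{proof}
For (a)$\Rightarrow$(b), take the tensor product of the linear maps given on the factors by permutations and Hodge stars. The implication (b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(a), Proposition~\ref{product} reduces us to connected matroids with at least two elements. There is only one such matroid with $m=2$, and it is the only one whose section is a line. For $m\ge3$, use Theorem~\ref{main} and Proposition~\ref{stabilizer}.
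\end{proof}

Let $\Sigma_M$ be the set of pairs $(\sigma,\epsilon)\in S_m\times\mathbb Z/2\mathbb Z$ such that $\sigma$ is increasing on each clone class and is an isomorphism onto $M$ from $M$ (if $\epsilon=0$) or from $M^*$ (if $\epsilon=1$). Since $M$ and $M^*$ have the same clone classes, $\Sigma_M$ is a subgroup. It acts on $X_M$ by $\gamma\mapsto\sigma(\gamma)$ or $\gamma\mapsto\sigma(\gamma^\perp)$, respectively.

\begin{corollary}\label{aut}
If $M$ is connected and $m\ge3$, then
\[
\Aut(X_M)=(R_M/\bK^\times)\rtimes\bigl(\Aut(\bK)\times\Sigma_M\bigr).
\]
\end{corollary}

\begin{proof}
The permutations in $R_M$ are those preserving each clone class. Every isomorphism from $M$ or $M^*$ onto $M$ is uniquely the product of such a permutation and an isomorphism that is increasing on clone classes. By Theorem~\ref{main} and Proposition~\ref{stabilizer}, every automorphism is therefore uniquely a product of elements of $R_M/\bK^\times$, $\Aut(\bK)$ and $\Sigma_M$. The last two groups commute. Both normalize the first, since inverse transposition takes $R_M$ to $R_{M^*}$.
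\end{proof}

\subsection{Automorphism group of $C_M$}\label{sec:codes}

Let $\bK=\Fq$, where $q=p^e$ with $p$ prime. For a matroid $M$ with at least two bases, let $C_M$ be the code of the projective system $X_M\subset\bP_M$. Its dimension is the number of bases of $M$.

\begin{theorem}\label{codes}
{\rm(i)} If $M$ is connected and $m\ge3$, then
\[
\Aut(C_M)/\Fq^\times\simeq\Aut(X_M)\quad\text{and}\quad\MAut(C_M)/\Fq^\times\simeq(R_M/\Fq^\times)\rtimes\Sigma_M.
\]
In particular, $|\Aut(C_M)|=e\,|R_M|\,|\Sigma_M|$.

{\rm(ii)} For arbitrary $M$, the group $\Aut(C_M)/\Fq^\times$ consists of the maps in Proposition~\ref{product}, with $M'=M$, for which all $f_k$ are projective semilinear with the same field automorphism.

{\rm(iii)} The codes $C_M$ and $C_{M'}$ are equivalent if and only if $M$ and $M'$ are similar.
\end{theorem}

\begin{proof}
A projective semilinear map of $\bP_M$ preserving $X_M$ induces an element of $\Aut(X_M)$. If this element is the identity, the map fixes all coordinate lines pointwise, and it is trivial by (M1). In case (i), every element of $\Aut(X_M)$ arises in this way, because the maps in Theorem~\ref{main} are induced by $\wedge^\ell g$ and the Hodge star. This map is linear exactly when $g$ is linear. For (ii), restrict to fibres in one direction of the argument, and take tensor products in the other. Part (iii) follows from Corollary~\ref{classify}.
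\end{proof}

\section{Positroid and Richardson varieties}

In this section $\bK$ is algebraically closed, and $X_M$ is viewed as a reduced, possibly reducible, projective variety. The positroid variety of a positroid $M$ is cut out by the Pl\"ucker coordinates of the non-bases \cite[Theorem 5.15]{KLS}, so it equals $X_M$.

We need a theorem of Hirschowitz \cite{Hirschowitz}: on a projective variety with an action of a connected solvable linear group, every effective cycle is rationally equivalent to an effective combination of stable subvarieties. For a torus, one simply takes limits along one-parameter subgroups. Buch \cite{Buch} uses this theorem to compute the group of curve classes on a Richardson variety.

\begin{theorem}\label{varieties}
The varieties $X_M$ and $X_{M'}$ are isomorphic if and only if $M$ and $M'$ are similar. If $M$ is connected and $m\ge3$, then the group of automorphisms of the variety $X_M$ is $(R_M/\bK^\times)\rtimes\Sigma_M$.
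\end{theorem}

\begin{proof}
Let $f:X_M\to X_{M'}$ be an isomorphism of varieties. Let $L\subseteq X_M$ be a line, and let $d$ be the degree of the curve $f(L)$. The diagonal torus acts on $X_{M'}$, and its stable irreducible curves are the coordinate lines. So $f(L)$ is rationally equivalent on $X_{M'}$ to a sum of $d$ lines. Applying $f^{-1}$, we find that $L$ is rationally equivalent to a sum of $d$ curves, whence $d=1$. Thus $f$, and likewise $f^{-1}$, takes lines to lines. The first assertion now follows from Corollary~\ref{classify}.

For the second, use Corollary~\ref{aut}. The groups $R_M$ and $\Sigma_M$ act by morphisms. If $\mu\in\Aut(\bK)$ acts by an automorphism of the variety, then on a coordinate line it gives an algebraic automorphism of $\bP^1$ fixing $0,1,\infty$. So $\mu$ is the identity.
\end{proof}

Order the $\ell$-subsets of $E$, listed increasingly, componentwise. The Richardson variety of an interval $[\alpha',\alpha]$ is $X_M$, where the bases of $M$ are the members of the interval. This $M$ is the lattice path matroid of the corresponding skew diagram. Its components with at least two elements are the matroids of the connected components of the diagram, and transposing a diagram dualizes the matroid up to isomorphism. Moreover, Bonin and de Mier \cite[Theorem 5.6]{BdM} proved that two connected skew diagrams have isomorphic matroids if and only if they agree up to translation and rotation by $180^\circ$. Theorem~\ref{varieties} therefore gives the following.

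\begin{corollary}\label{richardson}
Two Richardson varieties, in possibly different Grassmannians, are isomorphic if and only if the connected components of their skew diagrams can be matched so that corresponding components agree up to translation, transposition and rotation by $180^\circ$.
\end{corollary}

\noi{\bf Remark:} Transposition is an isomorphism of the poset of boxes, and rotation is an anti-isomorphism. So isomorphic Richardson varieties have diagrams whose components are, in pairs, isomorphic or anti-isomorphic as posets. This is the implication conjectured in \cite{TX}, where its converse is proved.

\section{Schubert codes}

The field $\bK$ is again arbitrary. For $\alpha=\{\alpha_1<\dots<\alpha_\ell\}\subseteq E$, the Schubert variety is
\[
\Omega_\alpha=\{\gamma\in\glv:\dim(\gamma\cap V_{[\alpha_i]})\ge i\text{ for }1\le i\le\ell\}.
\]
By \eqref{eq:dim}, it is the section of the matroid $M_\alpha$ whose bases are the sets $I\le\alpha$. Over $\Fq$, its code is the Schubert code $C_\alpha(\ell,m)$. The partition $\lambda$ of $\alpha$ is given by $\lambda_{\ell+1-i}=\alpha_i-i$, and $\lambda'$ denotes its conjugate.

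Every point of $\Omega_\alpha$ lies between $V_{[t]}$ and $V_{[\alpha_\ell]}$, where $t$ is the number of $i$ with $\alpha_i=i$. Passing to $V_{[\alpha_\ell]}/V_{[t]}$ changes neither the diagram of $\lambda$ nor the projective system. If the diagram has at most one row or column, then $\Omega_\alpha$ is a projective space. So, in the rest of the paper, we assume that
\[
\alpha_1>1,\qquad\alpha_\ell=m,\qquad 2\le\ell\le m-2.
\]
Then $\Delta_{[\ell]}$ is complete bipartite, and $M_\alpha$ is connected.

Let $\kappa$ be the permutation $j\mapsto m+1-j$. The map $\theta:\gamma\mapsto\kappa(\gamma^\perp)$ takes $\Omega_\alpha$ to $\Omega_{\alpha^*}$, where $\alpha^*=\kappa(E\setminus\alpha)$ has partition $\lambda'$. Let $\Theta_\lambda$ be the group of order $2$ generated by $\theta$ if $\lambda=\lambda'$, and the trivial group otherwise. Let $P_\alpha\subseteq\GL(V)$ be the stabilizer of the subspaces $V_{[j]}$ with $j\in\alpha$ and $j+1\notin\alpha$.

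\begin{theorem}\label{schubert}
Over any field,
\[
\Aut(\Omega_\alpha)=(P_\alpha/\bK^\times)\rtimes\bigl(\Aut(\bK)\times\Theta_\lambda\bigr).
\]
Over $\Fq$, this group is $\Aut(C_\alpha(\ell,m))/\Fq^\times$, and omitting $\Aut(\bK)$ gives the group $\MAut(C_\alpha(\ell,m))/\Fq^\times$. Two Schubert codes are equivalent if and only if their diagrams are equal or conjugate.
\end{theorem}

\begin{proof}
The rank function of $M_\alpha$ is $\rk S=\min_{0\le j\le m}(|S\cap[j]|+|\alpha\setminus[j]|)$. If $S$ is a cyclic flat and $j$ attains the minimum, then $S\cap[j]=\varnothing$ because $S$ is cyclic, and $S\supseteq E\setminus[j]$ because $S$ is a flat. For $0<j<m$, the same formula shows that $E\setminus[j]$ is a flat if and only if $j\in\alpha$, and is a union of circuits if and only if $j+1\notin\alpha$. Hence $R_{M_\alpha}=P_\alpha$.

The cyclic flats form a chain, and the clone classes are consecutive intervals. So an isomorphism between two matroids of this type that is increasing on clone classes must be the identity. Since $\kappa$ is an isomorphism from $M_\alpha^*$ to $M_{\alpha^*}$, it follows that $M_\alpha$ is similar only to the Schubert matroids of $\lambda$ and $\lambda'$, and that $|\Sigma_{M_\alpha}|=|\Theta_\lambda|$. When $\lambda=\lambda'$, the involution $\theta$ differs from the generator of $\Sigma_{M_\alpha}$ by an element of $P_\alpha$, and it commutes with $\Aut(\bK)$. Now apply Corollary~\ref{aut} and Theorem~\ref{codes}.
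\end{proof}

For the Schubert divisor, this recovers the group found in \cite[Theorem 5.9]{GK}. The original form of Chow's theorem assumes only that adjacency is preserved. For Schubert varieties, that form holds precisely in the following cases.

\begin{theorem}\label{adjacency}
The following are equivalent:
{\rm(a)} every bijection of $\Omega_\alpha$ that preserves adjacency in both directions lies in $\Aut(\Omega_\alpha)$;
{\rm(b)} $\lambda_1=\lambda_2$ and $\lambda'_1=\lambda'_2$.
\end{theorem}

\begin{proof}
Assume (b), and let $\pi_\beta^\delta$ be a line of $\Omega_\alpha$. We have $\dim(\beta\cap V_{[\alpha_i]})\ge i-1$ for all $i$, with equality for $i=\ell$. Let $i$ be the least index with equality. Every $\gamma$ between $\beta$ and $\beta+V_{[\alpha_i]}$ lies in $\Omega_\alpha$. These points form a projective space of dimension $\alpha_i-i\ge\lambda_\ell$, and $\lambda_\ell\ge2$ since $\lambda_1'=\lambda_2'$. So $\pi_\beta\cap\Omega_\alpha$ is larger than the line. By duality, so is $\pi^\delta\cap\Omega_\alpha$.

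Take two points of the line, and let $Y$ be the set of points of $\Omega_\alpha$ equal or adjacent to each of them. By Lemma~\ref{basic}(i), the line consists of those members of $Y$ that are adjacent to all other members. Thus lines are determined by adjacency, which proves (a).

If (b) fails, we may assume by duality that $\lambda_1>\lambda_2$, that is, $\alpha_{\ell-1}\le m-2$. Put $U=V_{[\alpha_{\ell-1}]}$ and $U'=U+\bK e_m$. Let $h\in P_\alpha$ send $e_m$ to $e_m+e_1$ and fix the other $e_j$. Define a bijection of $\Omega_\alpha$ by $f(\gamma)=h(\gamma)$ if $\gamma\subseteq U'$, and $f(\gamma)=\gamma$ otherwise. If $\gamma\subseteq U'$ and $\gamma'\not\subseteq U'$, then $\gamma'\cap U'=\gamma'\cap U$, since $\dim(\gamma'\cap U)\ge\ell-1$. As $h$ fixes $U$ pointwise, $h(\gamma)\cap\gamma'=\gamma\cap\gamma'$. So $f$ preserves adjacency in both directions. However, on the line of points $\langle e_2,\dots,e_\ell,se_{m-1}+te_m\rangle$, it fixes all points with $s\ne0$ and moves the remaining point off the line.
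\end{proof}

\section{Affine Schubert codes and affine Grassmann codes}

Let $W_\alpha=\{\gamma\in\Omega_\alpha:p_\alpha(\gamma)\ne0\}$ be the Schubert cell. Reduced echelon form identifies $W_\alpha$ with the set of $\ell\times(m-\ell)$ matrices $A=(a_{ij})$ such that $a_{ij}=0$ for $j>\lambda_i$. Up to sign, the ratios $p_I/p_\alpha$ are the minors of $A$, including the empty minor $1$. Two points are adjacent if and only if their matrices differ by a matrix of rank one. Over $\Fq$, evaluating the minors gives a code $C^\bA_\alpha(\ell,m)$. For rectangular $\lambda$, this is the affine Grassmann code of \cite{BGH1}.

\subsection{Automorphisms of Schubert cells}

Let $\Aut(W_\alpha)$ be the group of projective semilinear maps of the span of $W_\alpha$ that preserve $W_\alpha$. A \emph{corner} of $\lambda$ is a box $(i,j)$ with $j=\lambda_i>\lambda_{i+1}$. We call $W_\alpha$ \emph{exceptional} if $\bK=\bF_2$ and one of $(1,2)$, $(2,1)$, $(2,2)$ is a corner. These corners correspond to the partitions $(2,1^k)$, $(n,1)$ and $(n,2,1^k)$.

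\begin{lemma}\label{binary}
Let $\bK=\bF_2$ and $r\ge2$, and let $\nu(A)$ be the vector of all minors of $A$ of size at most $r$. If $W_\alpha$ is not exceptional, then distinct $A,B\in W_\alpha$ are adjacent if and only if $\nu(A)$ and $\nu(B)$ lie in a $3$-dimensional affine subspace contained in $\nu(W_\alpha)$.
\end{lemma}

\begin{proof}
Suppose $B-A=uw$, with $u$ a column and $w$ a row. This matrix is supported in the $i\times j$ rectangle of some corner $(i,j)$, and $\max(i,j)\ge3$. Say $j\ge3$, the other case being symmetric. The map $w'\mapsto\nu(A+uw')$ is injective and affine on $\bF_2^j$, so it provides the required subspace.

Conversely, let $S$ be a set of matrices containing $A$ and $B$ such that $\nu(S)$ is a $3$-dimensional affine subspace. We may work among all $\ell\times(m-\ell)$ matrices, where translations and row and column operations act linearly on $\nu$. So assume that $A=0$ and $B={\rm diag}(I_k,0)$, and suppose $k\ge2$. Then $S$ is a $3$-dimensional vector space on which every $2\times2$ minor is additive.

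Let $Y=(y_{ij})\in S$. Additivity for $B+Y$ of the minors through position $(1,1)$ gives $y_{ij}=y_{11}b_{ij}$ for $i,j\ne1$. In particular $y_{22}=y_{11}$. In the same way, $y_{ij}=y_{22}b_{ij}$ for $i,j\ne2$. So $Y-y_{11}B$ lies in the span of the matrix units $E_{12},E_{21}$. Since $\dim S=3$, both units lie in $S$. But the leading $2\times2$ minor vanishes on each of them and not on their sum, a contradiction.
\end{proof}

Let $Q_\alpha\subseteq P_\alpha$ be the stabilizer of the subspaces $V_{[j]}$ for which exactly one of $j,j+1$ lies in $\alpha$.

\begin{theorem}\label{cell}
The sets $W_\alpha$ and $\Omega_\alpha$ have the same span. Every element of $\Aut(W_\alpha)$ preserves $\Omega_\alpha$ if and only if $W_\alpha$ is not exceptional, and in that case
\[
\Aut(W_\alpha)=(Q_\alpha/\bK^\times)\rtimes\bigl(\Aut(\bK)\times\Theta_\lambda\bigr).
\]
\end{theorem}

\begin{proof}
Let $I(\gamma)$ be the set of positions of the last nonzero coordinates of the nonzero vectors in $\gamma$. Then $\gamma\in\Omega_\alpha$ if and only if $I(\gamma)\le\alpha$. Call $|I(\gamma)\setminus\alpha|$ the \emph{depth} of $\gamma$, and let $Y_d$ be the set of points of $\Omega_\alpha$ of depth at most $d$. Thus $Y_0=W_\alpha$. The depths of adjacent points differ by at most one, since $I(\gamma)$ and $I(\gamma')$ both contain $I(\gamma\cap\gamma')$.

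Let $\gamma\in\Omega_\alpha$ have depth $d\ge1$, and put $I=I(\gamma)$. Write $I\setminus\alpha=\{i_1<\dots<i_d\}$ and $\alpha\setminus I=\{j_1<\dots<j_d\}$. Then $i_k<j_k$ for all $k$. Choose a basis $(v_i)_{i\in I}$ of $\gamma$ in which $v_i$ has its last nonzero coordinate at $i$. Replacing $v_{i_1}$ by $e_{j_1}+tv_{i_1}$, $t\in\bK$, gives a line through $\gamma$ all of whose other points lie in $Y_{d-1}$. By induction, $W_\alpha$ spans the same space as $\Omega_\alpha$.

Suppose $W_\alpha$ is not exceptional. We prove by induction on $d$ that every $g\in\Aut(W_\alpha)$ maps $Y_d$ into itself, and hence onto itself. If $|\bK|>2$, we argue as in \cite[Theorem 4.2]{GK}. The image of the line just constructed has at least three points in $Y_{d-1}$. So it lies in $\Omega_\alpha$, and $g(\gamma)\in Y_d$.

If $\bK=\bF_2$, identify points with their Pl\"ucker vectors. For $d=1$, we have $\gamma=x+y$ with $x,y\in W_\alpha$ adjacent. By Lemma~\ref{binary}, $g(x)$ and $g(y)$ are adjacent, so $g(\gamma)\in Y_1$. Let $d\ge2$. Points $x,y\in Y_{d-2}$ are adjacent if and only if $x+y\in Y_{d-1}$, so by induction $g$ preserves adjacency on $Y_{d-2}$ in both directions. Let $\eta$ be the wedge product of the $v_i$ with $i\ne i_1,i_2$. The four points
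\[
(e_{j_1}+sv_{i_1})\wedge(e_{j_2}+tv_{i_2})\wedge\eta\qquad(s,t\in\bF_2)
\]
form a quadrangle in $Y_{d-2}$ whose sum is $\gamma$. Their images again form a quadrangle in $Y_{d-2}$, say with vertices $u_s\wedge w_t\wedge\eta'$ as in Lemma~\ref{basic}(ii). Hence $g(\gamma)=(u_0+u_1)\wedge(w_0+w_1)\wedge\eta'$. This is a point of $\Omega_\alpha$ adjacent to $(u_0+u_1)\wedge w_0\wedge\eta'\in Y_{d-1}$, so it lies in $Y_d$.

Thus $\Aut(W_\alpha)$ is the stabilizer of $W_\alpha$ in the group of Theorem~\ref{schubert}. It contains $\Aut(\bK)$ and $\Theta_\lambda$. The cell is defined by the equations $\dim(\gamma\cap V_{[j]})=|\alpha\cap[j]|$, and those for which exactly one of $j,j+1$ lies in $\alpha$ imply the others. So $Q_\alpha$ preserves the cell. The stabilizer of the cell in $\GL(V)$ contains the upper triangular matrices, and is therefore a standard parabolic subgroup. It cannot contain the transposition $(j,j+1)$ when exactly one of $j,j+1$ lies in $\alpha$, since this moves $V_\alpha$ out of the cell. Hence it equals $Q_\alpha$.

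Finally, let $W_\alpha$ be exceptional. If $(2,2)$ is a corner, replace $a_{11}$ by $a_{11}+a_{22}$. Each minor changes by $0$, by $a_{22}$, or by $a_{22}^2=a_{22}$. So this substitution preserves the span of the minors and defines an element of $\Aut(W_\alpha)$. It takes the adjacent pair $0,E_{22}$ to the non-adjacent pair $0,E_{11}+E_{22}$, so it does not preserve $\Omega_\alpha$. If $(2,1)$ is a corner, the substitution $a_{12}\mapsto a_{12}+a_{21}$ works in the same way. The corner $(1,2)$ is symmetric.
\end{proof}

\subsection{Permutation automorphisms}

We now take $\bK=\Fq$.

\begin{corollary}
If $W_\alpha$ is not exceptional, then $C=C^\bA_\alpha(\ell,m)$ satisfies
\[
\PAut(C)\simeq(Q_\alpha/\Fq^\times)\rtimes\Theta_\lambda\quad\text{and}\quad\MAut(C)\simeq\Fq^\times\times\PAut(C).
\]
\end{corollary}

\begin{proof}
Each element of $\Aut(W_\alpha)$ preserves $\Omega_\alpha\setminus W_\alpha$, which spans the hyperplane $p_\alpha=0$. So each projective linear element has a unique linear lift preserving $p_\alpha$. These lifts are exactly the linear maps that permute the representatives with $p_\alpha=1$.
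\end{proof}

The affine Grassmann code $C^\bA(\ell,m;r)$ of level $r$ is obtained by evaluating the minors of size at most $r$ on all $\ell\times(m-\ell)$ matrices. Level $1$ gives a first order Reed--Muller code. For the higher levels we use the fundamental theorem of the geometry of rectangular matrices, due to Hua and valid over every field \cite[Ch.~3]{Wan}. It states that a bijection of the matrices of a given size, at least $2\times2$, that preserves adjacency in both directions has the form $A\mapsto P\mu(A)Q+B$ or, for square matrices, $A\mapsto P\mu(A)^tQ+B$. Here $P,Q$ are invertible and $\mu$ is a field automorphism.

\begin{theorem}\label{level}
Let $2\le r\le\min(\ell,m-\ell)$. If $(q,\ell,m)\ne(2,2,4)$, then the group $\PAut(C^\bA(\ell,m;r))$ consists of the maps $A\mapsto PAQ+B$ and, when $m=2\ell$, the maps $A\mapsto PA^tQ+B$, with $P,Q$ invertible. If $(q,\ell,m)=(2,2,4)$, then it is $\bF_2^4\rtimes{\rm Sp}(4,\bF_2)$.
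\end{theorem}

\begin{proof}
The maps listed preserve the code \cite[\S4]{BGH2}. Conversely, a permutation automorphism is a bijection $\phi$ of the matrices with $\nu\circ\phi=g\circ\nu$ for some invertible linear $g$, where $\nu$ is the vector of minors of size at most $r$.

If $q>2$, then distinct $A,B$ are adjacent if and only if the affine line through $\nu(A)$ and $\nu(B)$ lies in the image of $\nu$. Indeed, a $2\times2$ minor of $A+t(B-A)$ is an affine function of $t\in\Fq$ exactly when the same minor of $B-A$ vanishes. If $q=2$ and $m\ge5$, adjacency is characterized by Lemma~\ref{binary}. In both cases $\phi$ preserves adjacency in both directions, so Hua's theorem applies. As $\phi(tE_{11})$ is an affine function of $t$, the automorphism $\mu$ is trivial.

In the remaining case, the code is the union of the Reed--Muller code ${\rm RM}(1,4)$ and its coset by the determinant. Words of the coset have weight $6$ or $10$, and the other words have weight $0$, $8$ or $16$. So every automorphism preserves ${\rm RM}(1,4)$ and is an affine map of $\bF_2^4$. Over $\bF_2$, a quadratic form with zero polar form is a linear function. Hence an affine map preserves the code if and only if its linear part preserves the polar form of the determinant, which is symplectic.
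\end{proof}

\noi{\bf Remark:} The last code is the classical $[16,6,6]$ code of a biplane; cf.\ \cite{AS}. Its group has order $11520$, whereas \cite[Theorem 4.6]{GK} would give $1152$. The proof of \cite[Theorem 4.2]{GK} needs three points of a line to lie in the Grassmannian, and only two are available when $q=2$. Theorem~\ref{cell} shows that the groups stated there for affine Grassmann codes are nevertheless correct in all other cases with $2\le\ell\le m-2$.

\end{document}
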